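# Computing log-concave Gaussian and exponential integrals without smallness, sparsity or smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi_1,\dots,\phi_m:\mathbb R^n\to\mathbb R$ be concave functions, where $\phi_i$ is $L_i$-Lipschitz and factors through an orthogonal projection $P_i$ of rank at most $r$. Suppose that $\sum_i L_iP_i$ has operator norm at most $K$, where $K\ge 1$. We approximate the Gaussian expectation $\mathbf E\exp\{\sum_i\phi_i\}$ within relative error $\epsilon$ deterministically, in time $\exp\{(rK\ln(2mn/\epsilon))^{O(1)}\}$. For even functions we do the same for the symmetric exponential measure. The functions may be large and non-smooth, and the projections need not commute. The main tool is a remainder bound for the perturbation series of the free energy at a fixed mean. As an application, we approximate volumes of polars of Minkowski sums.

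## 1. Introduction and main results

Barvinok [Ba26] approximates $\mathbf E\exp\{\sum_i\phi_i\}$ deterministically when the $\phi_i$ have small Lipschitz constants and depend on few coordinates. Randomized algorithms do not need such restrictions if the $\phi_i$ are concave [DFK91], [LV07]. We show that concavity can replace smallness and sparsity for deterministic algorithms too, with no smoothness assumed in exchange.

**(1.1) The setup.** We are given non-zero orthogonal projections $P_1,\dots,P_m$ in $\mathbb R^n$ of rank at most $r\le n$, and concave functions $\phi_i:\mathbb R^n\to\mathbb R$ such that
$$\phi_i(x)=\phi_i(P_ix),\qquad |\phi_i(x)-\phi_i(y)|\le L_i|x-y|,\qquad \phi_i(0)=0 .$$
Here $|\cdot|$ is the Euclidean norm. The only condition on how the functions interact is that
$$\sum_{i=1}^m L_iP_i\ \preceq\ K\cdot I\quad\text{for a given } K\ge1. \tag{1.1.1}$$
In particular, $L_i\le K$. We count operations with real numbers (arithmetic, comparisons, $\exp$, $\ln$, roots of univariate polynomials) and evaluations of the $\phi_i$. Relative error $\epsilon$ means additive error $\epsilon$ in the logarithm.

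**(1.2) Theorem.** *For $0<\epsilon<1$, the expectation $\mathbf E\exp\{\sum_i\phi_i\}$ with respect to the standard Gaussian measure can be approximated within relative error $\epsilon$ by a deterministic algorithm in time*
$$\exp\left\{\bigl(rK\ln(2mn/\epsilon)\bigr)^{O(1)}\right\}. \tag{1.2.1}$$

**(1.3) Theorem.** *If the functions $\phi_i$ are also even, then the same holds for the measure with density $2^{-n}\exp\{-\sum_j|x_j|\}$.*

The time is quasi-polynomial when $r$ and $K$ are fixed or polylogarithmic. For comparison, the hypotheses of Theorems 1.2 and 1.3 of [Ba26] require commuting projections, and they force the norm of the operator in (1.1.1) to be at most $1/8$ and $1/24$ respectively. Here each function may depend on all $n$ coordinates. For example, let $A$ be a matrix with unit rows $a_i$ and bounded operator norm. For any $b_i\in\mathbb R$ and any fixed $\beta>0$, Theorem 1.2 applies to
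$$\mathbf E\exp\Bigl\{-\beta\sum_i\max\{0,\ \langle a_i,x\rangle-b_i\}\Bigr\}. \tag{1.3.1}$$

Our results have two limitations. Unlike [Ba26], they do not cover complex or non-concave $\phi_i$. They also leave open the central problem, a deterministic quasi-polynomial approximation of the volume of an arbitrary polytope. That would require $\beta$ in (1.3.1) to be polynomially large.

**(1.4) The expansion at a fixed mean.** The algorithm of [Ba26] expands $\ln\mathbf E\exp\{\lambda\sum_i\phi_i\}$ in powers of $\lambda$. Under (1.1.1) alone, the barycenter of the weighted measure can move by about $\lambda\sqrt n$ within the range of a single $P_i$. We therefore hold the barycenter fixed. Let $V=-\sum_i\phi_i$, and for $\lambda\ge0$ and $t>0$ define
$$\Gamma_t(x;\lambda)=\min_\nu\left\{\lambda\int V\,d\nu+\mathrm{KL}\bigl(\nu\,\|\,\mathcal N(x,tI)\bigr)\right\}. \tag{1.4.1}$$
The minimum is over probability measures $\nu$ with mean $x$, and $\mathrm{KL}$ is the relative entropy. Let $\sum_{j\ge1}G_j(x)\lambda^j$ be the Taylor series of $\Gamma_1(x;\lambda)$. By Lemma 2.3 below, $G_j$ is computed from integrals in dimension at most $rj$.

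**(1.5) Theorem.** *There is an absolute constant $C_0$ with the following property. Suppose that $K=1$, and let $k\ge\max\{r,\,C_0\ln(2mn)\}$ be an integer. Then*
$$\Bigl|\Gamma_1(x;\lambda)-\sum_{j=1}^{k-1}G_j(x)\lambda^j\Bigr|\le\bigl(k^{C_0}\lambda\bigr)^k\quad\text{for all } x\in\mathbb R^n \text{ and } 0\le\lambda\le k^{-C_0}.$$

Theorem 1.5 lets us integrate out a small part of the Gaussian variance, which removes the singularities of the $\phi_i$. The remaining integral is not a small perturbation of a Gaussian one, and we compute it by a derandomized Langevin dynamics.

**(1.6) Related work.** Deterministic volume approximation is hard in the oracle model [BF87]. For explicit polytopes, the general bounds of [BR21] and [Ta26] lose an exponential factor. Relative error $\epsilon$ has been achieved for special families, see [BR24], [GN25], [Gu26] and [Ba26].

Several ideas below come from elsewhere. Expanding at a fixed mean goes back to Plefka [Pl82], and integrating one scale at a time is the method of the renormalization group. Deducing a Taylor remainder from the decay of $\bar\partial$ is Dyn'kin's idea [Dy93]. Montanari and Ren [MR26] use polynomial approximations of Langevin dynamics for smooth convex potentials to prove locality of the free energy density of sparse Ising models. Our pseudorandom noise is Kane's generator [Ka11], and we replace its summands one at a time, as in [KM22].

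**(1.7) Notation.** We write $C$ and $c$ for positive absolute constants that may change from line to line, and $g$ for a standard Gaussian vector. The scalar product $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\mathbb C^n$. The $L^p$ norm of a random variable or vector is $\|\cdot\|_p$.

Given $k\ge r$, let $\mathcal E$ be the family of sums of at most $k$ of the subspaces $\operatorname{range}P_i$. It has at most $m^k$ non-zero members, each of dimension at most $k^2$. With $P_E$ the orthogonal projection onto $E$, we define the seminorm
$$\|z\|_*=\max_{E\in\mathcal E}|P_Ez|\ \le\ |z|,\qquad z\in\mathbb C^n .$$

## 2. Computing approximations

**(2.1) Smoothing.** The function $V$ is convex and $mK$-Lipschitz. Let
$$U(y)=U_t(y;\lambda)=-\ln\mathbf E\exp\{-\lambda V(y+\sqrt t\,g)\}.$$
By Prékopa's theorem $U$ is convex, and it is $\lambda mK$-Lipschitz. Let $\nu_y$ be the probability measure with density proportional to $\exp\{-\lambda V(X)-|X-y|^2/2t\}$. It satisfies the Poincaré inequality with constant $t$. Its mean is
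$$x(y)=y-t\nabla U(y).$$
The map $y\mapsto x(y)$ has Jacobian matrix $\operatorname{Cov}(\nu_y)/t$ and is a 1-Lipschitz diffeomorphism of $\mathbb R^n$.

Write $\Gamma=\Gamma_t(\cdot\,;\lambda)$. The Gibbs variational principle gives $U(y)\le\Gamma(x)+|x-y|^2/2t$, with equality for $x=x(y)$. Hence
$$U(y)=\min_x\Bigl\{\Gamma(x)+\frac{|x-y|^2}{2t}\Bigr\},\qquad \Gamma(x)=\max_y\Bigl\{U(y)-\frac{|x-y|^2}{2t}\Bigr\}. \tag{2.1.1}$$
For $x=x(y)$ we get
$$y=x+t\nabla\Gamma(x),\qquad\nabla\Gamma(x)=\nabla U(y),\qquad\nabla^2\Gamma(x)=\operatorname{Cov}(\nu_y)^{-1}-I/t\succeq0. \tag{2.1.2}$$
Finally, Jensen's inequality and the choice $\nu=\mathcal N(x,tI)$ in (1.4.1) give
$$0\le\Gamma(x)-\lambda V(x)\le\lambda mK\sqrt{tn}. \tag{2.1.3}$$

**(2.2) Lemma.** *We have $\nabla^2\Gamma\preceq(\lambda K/\sqrt t+\lambda^2K^2)\,I$.*

*Proof.* Mollification preserves the hypotheses, so we may assume that the $\phi_i$ are smooth. Let $f$ be the density of $\nu_y$. Integrating by parts, its Fisher information matrix is
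$$J=\mathbf E\,(\nabla\ln f)(\nabla\ln f)^T=I/t+H,\qquad\text{where } H=\lambda\,\mathbf E\,\nabla^2V .$$
For a unit vector $u$ in the range of $P_i$,
$$-\mathbf E\,\partial_u^2\phi_i=\mathbf E\,(\partial_u\phi_i)(\partial_u\ln f)\le L_i\|J\|^{1/2}.$$
Thus $-\mathbf E\,\nabla^2\phi_i\preceq L_i\|J\|^{1/2}P_i$, and (1.1.1) gives $\|H\|\le\lambda K(1/t+\|H\|)^{1/2}$. Therefore
$$\|H\|\le\lambda K/\sqrt t+\lambda^2K^2. \tag{2.2.1}$$
The Cramér–Rao inequality $\operatorname{Cov}(\nu_y)^{-1}\preceq J$ and (2.1.2) finish the proof. ∎

**(2.3) Lemma.** *Let $K=t=1$. There is $M$ with $3mn\le M\le(2mn)^C$ such that the following holds.*

1. *For $x\in\mathbb R^n$ and $0\le\lambda\le1/2M$, we have $\Gamma_1(x;\lambda)=\sum_jG_j(x)\lambda^j$, and $|G_j(x)|\le M^j$ for $j\ge2$.*
2. *The function $S(x;\lambda)=\sum_{j<k}G_j(x)\lambda^j$ extends holomorphically to $\{z:\|\operatorname{Im}z\|_*<2\}$. For $x\in\mathbb R^n$, $\|z\|_*\le1$ and $|\lambda|\le1$, we have $|S(x+z;\lambda)-\lambda V(x)|\le kM^k$.*
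3. *If $k\ge\ln(2mn)$ and $0\le\lambda\le1$, then $S(x;\lambda)$ can be computed within $2^{-k}$ in time $\exp\{k^{O(1)}\}$.*

*Proof.* Fix a subset $\mathcal J$ of indices and let $E$ be the sum of the ranges of $P_i$, $i\in\mathcal J$. Give $\phi_i$ its own multiplier $\lambda_i$, with $\lambda_i=0$ for $i\notin\mathcal J$. For $w$ in the complexification of $E$, let
$$f(w)=\mathbf E\exp\Bigl\{\sum_{i\in\mathcal J}\lambda_i\bigl(\phi_i(x+g)-\phi_i(x)\bigr)+\langle w,g\rangle-\tfrac12\langle w,w\rangle\Bigr\},$$
where $g$ is standard Gaussian in $E$. Suppose that $\lambda_i\ge0$ and $z\in E$. By (2.1.1), the number $\Gamma(x+z)+\sum_i\lambda_i\phi_i(x)$ is the value of
$$h\longmapsto-\ln f(z+h)-\tfrac12\langle h,h\rangle \tag{2.3.1}$$
at its only real critical point.

For complex $|\lambda_i|\le\rho=c/mn$ and $|w|\le4$ we have $|f(w)-1|\le1/100$. By the Cauchy estimates, for $|z|\le2$ the map $h\mapsto-(\nabla\ln f)(z+h)$ is a contraction of the complex unit ball. So the critical value of (2.3.1) extends holomorphically in $z$ and the $\lambda_i$, and is bounded by 1. Its coefficient at a monomial of degree $j$ in the $\lambda_i$ is then bounded by $\rho^{-j}$.

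That coefficient is unchanged if we shrink $\mathcal J$ to the support of the monomial, so it depends only on the projection of $x+z$ onto the corresponding $E$. The extensions around different real points $x$ agree by the identity theorem. There are at most $m^j$ monomials of degree $j$. Parts 1 and 2 follow with $M=m/\rho$.

For Part 3, take $|\mathcal J|<k$ and $z=0$, and find the critical point by iterating in power series truncated at degree $k$. The required Taylor coefficients of $f$ are Gaussian integrals, in dimension at most $k^2$, of Hermite polynomials times products of at most $k$ Lipschitz functions. Precision $\exp\{-k^{O(1)}\}$ suffices, and Riemann sums achieve it within the stated time. ∎

**(2.4) Evaluating the smoothed function.** In the setting of Theorem 1.3, we append the functions $-|x_1|,\dots,-|x_n|$ to the list of the $\phi_i$, and replace $m$ by $m+n$ and $K$ by $K+1$. In both settings, let $N=2mnK/\epsilon$ and $k=\max\{r,\lceil C_1\ln N\rceil\}$, where the constant $C_1$ is chosen last. Define $t$ by
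$$K\sqrt t=\tfrac12k^{-C_0}.$$
In the rest of this section and in Sections 5 and 6, we write $U=U_t(\cdot\,;1)$ and $\Gamma=\Gamma_t(\cdot\,;1)$. By Lemma 2.2,
$$0\preceq t\nabla^2\Gamma\preceq\tfrac34I. \tag{2.4.1}$$

The function $x\mapsto V(\sqrt t\,x)/(K\sqrt t)$ satisfies (1.1.1) with constant 1, and its function $\Gamma_1$ takes the value $\Gamma(x)$ at $(x/\sqrt t;\,K\sqrt t)$. So Theorem 1.5 and Lemma 2.3 give a computable function $\widetilde\Gamma(x)=S(x/\sqrt t;K\sqrt t)$ with $|\Gamma-\widetilde\Gamma|\le2^{-k}$.

Let $D(x)$ be the vector of difference quotients of $\widetilde\Gamma$ in the coordinate directions, with step $2^{-k/2}\sqrt t$. By (2.4.1),
$$|D(x)-\nabla\Gamma(x)|\le\epsilon_1:=3\sqrt{n/t}\;2^{-k/2}. \tag{2.4.2}$$
The point $x(y)$ is the fixed point of the contraction $x\mapsto y-t\nabla\Gamma(x)$. Iterating with $D$ in place of $\nabla\Gamma$, we compute $x(y)$, $\nabla U(y)$ and $U(y)$ within $(kN)^{O(1)}2^{-k/2}$ in time $\exp\{k^{O(1)}\}$.

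**(2.5) Reduction to second moments.** Let
$$Z(s)=\int_{\mathbb R^n}\exp\{-U(y)-s|y|^2/2\}\,dy,$$
and let $\pi_s$ be the corresponding probability measure. The Gaussian expectation equals $(s_0/2\pi)^{n/2}Z(s_0)$ for $s_0=1/(1-t)$. The exponential one equals $2^{-n}Z(s_0)$ for $s_0=0$.

Since $U$ is $mK$-Lipschitz, for a suitable $s_1=N^{O(1)}$ the number $(2\pi/s_1)^{n/2}e^{-U(0)}$ approximates $Z(s_1)$ within relative error $\epsilon/4$. Furthermore,
$$\ln Z(s_0)=\ln Z(s_1)+\frac12\int_{s_0}^{s_1}\mu(s)\,ds,\qquad\text{where }\ \mu(s)=\int|y|^2\,d\pi_s .$$
The function $\mu$ is decreasing, and $\mu(s_0)\le N^{O(1)}$, see Section 6. So it suffices to compute $\mu(s)$ within $N^{-C}$ at $N^{O(1)}$ points $s\in[s_0,s_1]$.

To this end we use the Langevin diffusion driven by a standard Brownian motion $W$,
$$dy(u)=-\bigl(sy+\nabla U(y)\bigr)du+\sqrt2\,dW(u),\qquad y(0)=0 . \tag{2.5.1}$$

**(2.6) Theorem.** *There is $T=(kK)^{O(1)}$, $T\ge 1$, such that for all $s\ge s_0$,*
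$$\bigl|\mathbf E|y(T)|^2-\mu(s)\bigr|\le(kN)^{O(1)}2^{-k/4}.$$

We discretize (2.5.1) with $p$ steps of size $h=T/p\le1/(s+1/t)$:
$$y^{(0)}=0,\qquad y^{(i+1)}=y^{(i)}-h\bigl(sy^{(i)}+\nabla U(y^{(i)})\bigr)+\sqrt{2h}\,\xi^{(i)}. \tag{2.6.1}$$
Each $y^{(i)}$ is a function of the noise $\xi\in\mathbb R^{np}$. We call a random vector a *design* if its moments of degree at most $4k^3$ are the standard Gaussian ones.

**(2.7) Theorem.** *There is an integer $\ell=(kK)^{O(1)}$ such that for independent designs $Y_1,\dots,Y_\ell$ in $\mathbb R^{np}$ and $\xi=(Y_1+\dots+Y_\ell)/\sqrt\ell$, we have*
$$\bigl|\mathbf E|y^{(p)}(\xi)|^2-\mathbf E|y^{(p)}(g)|^2\bigr|\le(kNp)^{O(1)}2^{-k/2}.$$

We prove Theorem 2.7 in Section 5 and Theorem 2.6 in Section 6.

**(2.8) Proof of Theorems 1.2 and 1.3.** Since $0\preceq\nabla^2U\preceq I/t$, the map
$$\Psi(y)=y-h(sy+\nabla U(y))$$
is 1-Lipschitz. Hence errors made at different steps of (2.6.1) at most add up. With Brownian increments as the noise, each step deviates from (2.5.1) by $(kN)^{O(1)}h^{3/2}$ in $L^2$. So some $p=(kN)^{O(1)}$ makes the total discretization error small enough.

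All remaining errors, namely those of Section 2.4 and of Theorems 2.6 and 2.7, are at most $(kN)^{O(1)}2^{-k/4}$, with exponents independent of $C_1$. They are small enough once $C_1$ is large.

It remains to construct a design. We add coordinates one at a time, distributing each new one independently according to the Gauss–Hermite quadrature rule. After each addition, Carathéodory's theorem lets us reduce the support to $(np+1)^{4k^3}$ points by linear algebra, keeping all moments of degree at most $4k^3$. We run (2.6.1) for every $\ell$-tuple of support points and take the weighted average of $|y^{(p)}|^2$. The total time is $\exp\{(kK)^{O(1)}\}$. ∎

## 3. Applications to volume computation

Let $B_1,\dots,B_m\subset\mathbb R^n$ be compact convex sets containing the origin, given by their support functions. Suppose that $B_i$ lies in the range of $P_i$ and in the ball of radius $L_i$ centered at the origin, and that (1.1.1) holds. In Section 4.2 of [Ba26], the volume of the polar of $[-1,1]^n+\sum_iB_i$ is approximated when the $B_i$ are small and lie in coordinate subspaces.

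**(3.1) Theorem.** *The volumes of the following bodies can be approximated deterministically within relative error $\epsilon$ in time (1.2.1):*

1. *$\bigl([-1,1]^n+B_1+\dots+B_m\bigr)^\circ$, provided $B_i=-B_i$ for all $i$;*
2. *$\bigl(B_0+B_1+\dots+B_m\bigr)^\circ$, where $B_0$ is the Euclidean ball of radius $\sqrt n$ centered at the origin.*

*Proof.* If $\Theta$ is the support function of a body with the origin in its interior, then the polar body has volume $\frac1{n!}\int e^{-\Theta}$, see Lemma 4.1 of [Ba26]. Let $-\phi_i$ be the support function of $B_i$. Part 1 is then Theorem 1.3.

For Part 2, we use the identity
$$e^{-\sqrt n|x|}=\sqrt n\int_0^\infty(2\pi v)^{-1/2}e^{-nv/2-|x|^2/2v}\,dv .$$
Since $V$ is homogeneous, it gives
$$\int_{\mathbb R^n} e^{-\sqrt n|x|-V(x)}dx=\sqrt n\int_0^\infty(2\pi v)^{(n-1)/2}e^{-nv/2}f(v)\,dv,\qquad f(v)=\mathbf E\,e^{-\sqrt v\,V(g)} .$$
As $V\ge0$, the function $f$ is non-increasing. So the range $v>C\ln(2/\epsilon)$ contributes at most an $\epsilon/4$ fraction of the integral. Also, $\ln f$ is $mK\sqrt n$-Lipschitz as a function of $\sqrt v$. It therefore suffices to approximate $f$ at polynomially many points $v\le C\ln(2/\epsilon)$, which we do by Theorem 1.2. ∎

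**(3.2) Example.** Let $A$ be any orthogonal matrix. Split its rows into blocks $A_i$ of at most $r$ rows each. For fixed $r$ and $\beta$, Part 1 approximates the volume of the polytope
$$\Bigl\{x:\ \|x\|_{\ell^1}+\beta\sum_i\|A_ix\|_{\ell^\infty}\le1\Bigr\}$$
in quasi-polynomial time.

## 4. Proof of Theorem 1.5

In this section $K=1$, and $m,n,r,k$ are fixed. We write $Q$ for any quantity bounded by $(kM)^C$. For $C_0$ large enough, each such quantity below is at most $2^k$. We start with two standard facts and a variational formula.

**(4.1) Lemma.**

1. *A polynomial of degree less than $k$ that is bounded by $b$ on $[0,a]$ is bounded by $Cb$ in the disc $|\lambda|\le a/k^2$.*
2. *Let $f$ be holomorphic in the disc $|w|\le1/2$ and bounded there by $be^{k^2}$. If $|f|\le b$ on the real diameter, then $|f(w)|\le Cb$ for $|w|\le1/k^2$.*

*Proof.* Part 1 follows from Bernstein's inequality on ellipses with foci $0$ and $a$. Part 2 is the two-constants theorem in a half-disc, where the harmonic measure of the arc at $w$ is at most $C|w|$. ∎

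Let $R\ge2$ and let $W$ be a Brownian motion in $\mathbb R^n$ on $[0,R-1]$, with filtration $\mathcal F_s$ and endpoint $\overline W$. A *control* $\alpha=(u,w)$ consists of an adapted process $u$ and an $\mathcal F_{R-1}$-measurable vector $w$. We put
$$\mathcal I\alpha=w+\int_0^{R-1}u_s\,ds,\qquad\|\alpha\|^2=\mathbf E|w|^2+\int_0^{R-1}\mathbf E|u_s|^2ds .$$
Let $\mathcal H$ be the Hilbert space of controls with $\mathbf Eu_s=0$ and $\mathbf Ew=0$.

**(4.2) Lemma.** *We have*
$$\Gamma_R(x;\lambda)=\inf_{\alpha\in\mathcal H}\Bigl\{\mathbf E\,\Gamma_1(x+\overline W+\mathcal I\alpha;\lambda)+\tfrac12\|\alpha\|^2\Bigr\}.$$

*Proof.* Denote the right hand side by $\widehat\Gamma(x)$. It is a finite convex function. Since $e^{-U_R(y)}=\mathbf Ee^{-U_1(y+\overline W)}$ and $U_1$ is Lipschitz, the Boué–Dupuis formula [BD98], [HW21] gives
$$U_R(y)=\inf_{u\text{ adapted}}\mathbf E\Bigl[U_1\Bigl(y+\overline W+\int u_s\,ds\Bigr)+\frac12\int|u_s|^2ds\Bigr].$$
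Substituting (2.1.1) for $U_1$, we obtain the infimum in the lemma, taken at $y$ and over all controls. Now split a control into its mean and its centered part. The mean produces a deterministic shift $d$, at the minimum cost $|d|^2/2R$. Hence
$$U_R(y)=\inf_x\bigl\{\widehat\Gamma(x)+|x-y|^2/2R\bigr\}.$$
By Legendre duality, this identity determines a finite convex function $\widehat\Gamma$ uniquely. So $\widehat\Gamma=\Gamma_R$ by (2.1.1). ∎

We prove the following statement by induction, doubling $\kappa$ at each step.

**(4.3) Claim $\mathcal C(\kappa)$.** *For all functions and projections as in Section 1.1 with $K=1$,*
$$|\Gamma_1(x;\lambda)-S(x;\lambda)|\le(\lambda/\kappa)^k\quad\text{for } x\in\mathbb R^n,\ 0\le\lambda\le\kappa .$$

Theorem 1.5 follows from $\mathcal C(\kappa)$ for any $\kappa\ge k^{-C_0}$.

**(4.4) Base.** Part 1 of Lemma 2.3 gives $\mathcal C(1/4M)$.

**(4.5) Induction step $\mathcal C(\kappa)\Rightarrow\mathcal C(2\kappa)$ for $1/4M\le\kappa\le k^{-C_0}$.** Let
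$$\eta=k^{-2},\qquad\Lambda=\kappa/4k^2,\qquad R=256k^4,\qquad\Omega=\{z\in\mathbb C^n:\|\operatorname{Im}z\|_*\le\eta\}.$$
We pass from variance 1 to variance $R$, losing a factor $8k^2$ in the range of $\lambda$. Rescaling then gains a factor $\sqrt R=16k^2$.

*Step 1: bounds for $S$ in $\Omega$.* Fix real vectors $x,u,v$ with $|u|=1$ and $\|v\|_*\le1$. Let
$$f(a,b,\lambda)=S(x+au+bv;\lambda)-\lambda V(x).$$
Suppose that $a,b\in[-\frac12,\frac12]$ and $0\le\lambda\le\kappa/2$. The induction hypothesis gives $|\Gamma_1-S|\le2^{-k}\le\kappa/4$. By (2.1.3) and Lemma 2.2,
$$|f(a,b,\lambda)|\le M,\qquad|f(a,b,\lambda)+f(-a,b,\lambda)-2f(0,b,\lambda)|\le2\kappa .$$
For complex $|a|,|b|\le\frac12$ and $|\lambda|\le1$, Lemma 2.3 bounds both left hand sides by $4kM^k\le\kappa e^{k^2}$. We apply Part 1 of Lemma 4.1 in $\lambda$, then Part 2 in $b$, then Part 2 in $a$. Up to a constant factor, both inequalities persist for complex $|\lambda|\le2\Lambda$ and $|a|,|b|\le\eta$.

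The Cauchy estimates in $a$ now show that for $z\in\Omega$ and $|\lambda|\le2\Lambda$,
$$|S(z;\lambda)-\lambda V(\operatorname{Re}z)|\le Q,\qquad|\nabla S(z;\lambda)|\le Q,\qquad\|\nabla^2S(z;\lambda)\|\le\beta|\lambda|/\Lambda, \tag{4.5.1}$$
where $\beta=Ck^4\kappa$. The last bound also uses the Schwarz lemma and $S(\cdot\,;0)=0$. By the choice of $C_0$, we can make $\beta$ smaller than any prescribed power of $1/k$.

*Step 2: a complex control problem.* Fix $x\in\mathbb R^n$. Regard $\mathcal I$ as an operator on $\mathcal H$ and let $\mathcal K=\mathcal I\mathcal I^*$, so that
$$\mathcal KF=F-\mathbf EF+\int_0^{R-1}\bigl(\mathbf E(F\mid\mathcal F_s)-\mathbf EF\bigr)ds .$$
This operator has norm at most $R$ in $L^2$, and at most $2R$ on bounded continuous functions of the path. It multiplies Lipschitz constants, taken in the uniform norm on paths, by at most $R$.

Let $\Pi$ be the nearest point projection onto the convex set $\Omega$. It is 1-Lipschitz and keeps real parts. For complex $\lambda$ with $\rho=|\lambda|/\Lambda\le1$, consider the equations
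$$H=-\mathcal KF,\qquad F=\nabla S(\Pi X;\lambda),\qquad X=x+\overline W+H. \tag{4.5.2}$$
Since $R\beta\le1/8$, they define a contraction in $H$ on bounded continuous functions of the path. This contraction preserves the set of $2R\beta\rho$-Lipschitz functions. So the solution $H$ is $2R\beta\rho$-Lipschitz, has mean 0 and is bounded by $Q$. By (4.5.1) and the Cauchy estimate in $\lambda$, for each path both $H$ and $F$ are $Q/\Lambda$-Lipschitz in $\lambda$.

Let $\mathcal B$ be the event $\|H\|_*\ge\eta$. We apply Gaussian concentration [Le01] to the real and imaginary parts of the coordinates of $H$ in orthonormal bases of the spaces $E\in\mathcal E$. This gives
$$\mathbf P(\mathcal B)\le4k^2m^k\exp\Bigl\{-\frac{\eta^2}{32k^2R^3\beta^2\rho^2}\Bigr\}\le e^{-2k/\rho^2}\le\rho^{2k}. \tag{4.5.3}$$

*Step 3: the value is almost holomorphic.* Let
$$A(\lambda)=\mathbf E\,S(\Pi X;\lambda)-\lambda V(x)-\tfrac12\mathbf E\langle F,H\rangle .$$
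By (4.5.1), $A$ is bounded by $Q$ and is $Q/\Lambda$-Lipschitz. Let $\bar\partial=\partial/\partial\bar\lambda$. The derivatives below exist almost everywhere, and they commute with $\mathcal K$ and $\mathbf E$ by Fubini's theorem.

Outside $\mathcal B$, the point $X$ is in the interior of $\Omega$, so $\bar\partial F=\nabla^2S\cdot\bar\partial H$. On $\mathcal B$ we have $|\bar\partial F|\le Q/\Lambda$. Hence
$$\|\bar\partial F\|_2\le\beta\|\bar\partial H\|_2+Q\rho^k/\Lambda,\qquad\|\bar\partial H\|_2\le R\|\bar\partial F\|_2 ,$$
and both norms are at most $Q\rho^k/\Lambda$. Similarly, $\bar\partial\,[S(\Pi X;\lambda)]$ equals $\langle F,\bar\partial H\rangle$ outside $\mathcal B$ and is bounded by $Q/\Lambda$ on $\mathcal B$. We conclude that $|\bar\partial A|\le Q\rho^k/\Lambda$.

Put $a(w)=A(\Lambda w)$. The Cauchy–Pompeiu formula reads
$$a(w)=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{a(\zeta)\,d\zeta}{\zeta-w}-\frac1\pi\iint_{|\zeta|<1}\frac{\bar\partial a(\zeta)}{\zeta-w}\,d^2\zeta .$$
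We substitute
$$\frac1{\zeta-w}=\sum_{j<k}\frac{w^j}{\zeta^{j+1}}+\frac{w^k}{\zeta^k(\zeta-w)} .$$
Since $|\bar\partial a(\zeta)|\le Q|\zeta|^k$, all the resulting integrals converge. So there is a polynomial $A_0$ of degree less than $k$ such that
$$|A(\lambda)-A_0(\lambda)|\le Q\,|\lambda/\Lambda|^k\quad\text{for }|\lambda|\le\Lambda/2. \tag{4.5.4}$$

*Step 4: real $\lambda$ and rescaling.* For $0\le\lambda\le\Lambda/2$ the solution of (4.5.2) is real. Then $\alpha=-\mathcal I^*F$ is a critical point on $\mathcal H$ of the functional
$$\mathbf E\,S(x+\overline W+\mathcal I\alpha;\lambda)+\tfrac12\|\alpha\|^2 .$$
This functional is convex because $R\beta<1$. So its minimum is its value at $\alpha$, which is $A(\lambda)+\lambda V(x)$. By Lemma 4.2 and the induction hypothesis, the minimum is within $(\lambda/\kappa)^k$ of $\Gamma_R(x;\lambda)$. Together with (4.5.4), this gives
$$|\Gamma_R(x;\lambda)-\lambda V(x)-A_0(\lambda)|\le(2\lambda/\Lambda)^k\quad\text{for }0\le\lambda\le\Lambda/2 .$$
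Letting $\lambda\to0$, we see that $\lambda V(x)+A_0(\lambda)$ is the Taylor polynomial of $\Gamma_R(x;\lambda)$ of degree $k-1$.

Finally, the substitution $\phi_i(x)\mapsto\phi_i(\sqrt Rx)/\sqrt R$ preserves $L_i$ and $P_i$, and is a bijection of our class of data. The function $\Gamma_1$ of the new data takes the value $\Gamma_R(x;\lambda)$ at $(x/\sqrt R;\sqrt R\lambda)$. We have therefore proved $\mathcal C(\sqrt R\Lambda/2)$, and $\sqrt R\Lambda/2=2\kappa$. ∎

## 5. Proof of Theorem 2.7

For Gaussian noise, we approximate the trajectory (2.6.1) by polynomials. Theorem 1.5 lets us express the accuracy of this approximation through moments of low degree, so the approximation remains valid for a design.

For a smooth vector-valued map $f$, let $[f]_j$ be the supremum, over all points and all unit vectors $\theta$, of the Hilbert–Schmidt norm of the tensor $\nabla^j\langle\theta,f\rangle$. Equivalently, it is the supremum of the operator norm of $\nabla^jf$ acting on $j$-tensors. By the chain rule,
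$$[f_1\circ f_2]_j\le\sum_{\mathcal P}[f_1]_{|\mathcal P|}\prod_{B\in\mathcal P}[f_2]_{|B|}, \tag{5.0.1}$$
where $\mathcal P$ ranges over the partitions of $\{1,\dots,j\}$. Let $x^{(i)}=x(y^{(i)})$.

**(5.1) Lemma.** *Let $b=32T^{3/2}/t^2$. As functions of $\xi$, the maps $y^{(i)}$ and $x^{(i)}$ satisfy $[y^{(i)}]_j,\ [x^{(i)}]_j\le j!\,b^j$ for $j\ge1$.*

*Proof.* Let $X$ have law $\nu_y$. For a symmetric $j$-tensor $A$, consider the Appell polynomial
$$f_A(X)=\Bigl\langle A,\ \nabla_w^j\,\frac{e^{\langle w,X\rangle}}{\mathbf Ee^{\langle w,X\rangle}}\Big|_{w=0}\Bigr\rangle .$$
For $j\ge1$ it has mean 0, and $\partial_lf_A=jf_{A_l}$, where $A_l$ is the $l$-th slice of $A$. The Poincaré inequality and induction give $\|f_A\|_2\le j!\,t^{j/2}\|A\|_{HS}$. Moreover,
$$\bigl\langle A,\nabla^j\langle\theta,x(y)\rangle\bigr\rangle=t^{-j}\,\mathbf E\,\langle\theta,X-x(y)\rangle f_A(X).$$
So the map $x(\cdot)$ satisfies $[x]_j\le j!\,t^{(1-j)/2}\le j!\,t^{-j}$. As $\nabla U(y)=(y-x(y))/t$, the map $\Psi$ of Section 2.8 satisfies $[\Psi]_1\le1$ and $[\Psi]_j\le h\,j!\,t^{-j}$ for $j\ge2$.

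Let $a_j=\max_i[y^{(i)}]_j$. Then $a_1\le\sqrt{2T}$. Summing (5.0.1) over the steps, we see that $\sum_ja_jw^j/j!$ is dominated coefficientwise by the solution $f(w)$, $f(0)=0$, of
$$f=\sqrt{2T}\,w+T\,\frac{(f/t)^2}{1-f/t}.$$
For $|w|\le1/b$, the right hand side is a contraction of the disc $|f|\le t^2/8T$. The Cauchy estimates give the bound for $y^{(i)}$. For $x^{(i)}$ the dominating series is $(f/t)/(1-f/t)$, which is bounded by 1 for $|w|\le 1/b$. ∎

**(5.2) Lemma.** *Let $q=2k^2$. For every $x\in\mathbb R^n$ there is a polynomial map $D_x$ of degree less than $q$ such that*
$$|\nabla\Gamma(x+z)-D_x(z)|\le\epsilon_1+3\cdot2^{k^2}\bigl(4\|z\|_*/\sqrt t\bigr)^q\quad\text{for all }z\in\mathbb R^n .$$

*Proof.* By Part 2 of Lemma 2.3, the map $z\mapsto D(x+z)$ of Section 2.4 is holomorphic and bounded by $2^{k^2}$ for $\|z\|_*\le\sqrt t/2$. So its homogeneous part of degree $j$ is bounded by $2^{k^2}(2\|z\|_*/\sqrt t)^j$. Let $D_x$ be the sum of these parts over $j<q$.

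If $\|z\|_*\le\sqrt t/4$, we sum the tail and use (2.4.2). Otherwise, we sum the terms of $D_x$ and use $|\nabla\Gamma|\le mK\le2^{k^2}$. ∎

**(5.3) Replacing one summand.** Choose $\ell=(kK)^{O(1)}$ so that
$$\gamma:=kb/\sqrt\ell\le\sqrt t/(64k^2).$$
Fix $\xi_0\in\mathbb R^{np}$ and let $\xi=\xi_0+Y/\sqrt\ell$. We compare a Gaussian $Y$ with an arbitrary design $Y$.

Let $\tilde y^{(i)}$ and $\tilde x^{(i)}$ be the parts of degree less than $k$ of the Hermite expansions of $y^{(i)}$ and $x^{(i)}$ in $Y$. In Gaussian space, the part of degree at least $j$ of a function $f$ has $L^2$ norm at most $\sup\|\nabla^jf\|_{HS}$. So, by Lemma 5.1, for Gaussian $Y$,
$$\|y^{(i)}-\tilde y^{(i)}\|_2,\quad\|x^{(i)}-\tilde x^{(i)}\|_2\ \le\ \sqrt n\,\gamma^k\le\sqrt n\,2^{-k}. \tag{5.3.1}$$

Let $\bar x=\mathbf E\tilde x^{(i)}$ and $z=\tilde x^{(i)}-\bar x$. For a unit vector $\theta$, the Hermite component of $\langle\theta,z\rangle$ of degree $j$ has norm at most $\gamma^j$. Hypercontractivity gives
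$$\|\langle\theta,z\rangle\|_{2q}\le\sum_{j\ge1}(2k\gamma)^j\le4k\gamma .$$
This inequality involves only moments of $Y$ of degree at most $2qk=4k^3$, so it holds for every design. Summing over orthonormal bases of the spaces $E\in\mathcal E$, we get
$$\bigl\|\,\|z\|_*\bigr\|_{2q}\le k\,(k^2m^k)^{1/2q}\cdot4k\gamma\le\sqrt t/8 .$$
By Lemma 5.2, for every design, including the Gaussian one,
$$\|\nabla\Gamma(\tilde x^{(i)})-D_{\bar x}(z)\|_2\le2\epsilon_1. \tag{5.3.2}$$

Consider the defect in the first identity of (2.1.2), and its polynomial version:
$$e_i=\tilde y^{(i)}-\tilde x^{(i)}-t\nabla\Gamma(\tilde x^{(i)}),\qquad\tilde e_i=\tilde y^{(i)}-\tilde x^{(i)}-tD_{\bar x}(z).$$
For Gaussian $Y$, (5.3.1) and (2.4.1) give $\|e_i\|_2\le\epsilon_1$, and hence $\|\tilde e_i\|_2\le3\epsilon_1$ by (5.3.2). But $|\tilde e_i|^2$ is a polynomial of degree at most $4k^3$, so the last bound holds for every design. Using (5.3.2) again, we get $\|e_i\|_2\le5\epsilon_1$ for every design.

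After the substitution $\nabla U(y^{(i)})=(y^{(i)}-x^{(i)})/t$, the recurrence (2.6.1) is linear in $y^{(i)}$, $x^{(i)}$ and $\xi$. So the truncations $\tilde y^{(i)},\tilde x^{(i)}$ satisfy it identically in $Y$. By (2.1.2), $\tilde x^{(i)}=x(\tilde y^{(i)}-e_i)$, and hence $|\tilde x^{(i)}-x(\tilde y^{(i)})|\le|e_i|$. Thus $\tilde y^{(i)}$ satisfies (2.6.1) with an error of at most $h|e_i|/t$ at step $i$. Since $\Psi$ is 1-Lipschitz,
$$\|y^{(p)}-\tilde y^{(p)}\|_2\le5T\epsilon_1/t\quad\text{for every design } Y.$$

The norm $\|\tilde y^{(p)}\|_2$ is the same for all designs, and is at most $TmK+\sqrt{2T}\,(|\xi_0|+\sqrt{np})$. So replacing a Gaussian $Y$ by a design changes $\mathbf E|y^{(p)}|^2$ by at most
$$(kNp)^{O(1)}2^{-k/2}(1+|\xi_0|).$$

To finish, we write $g=(g_1+\dots+g_\ell)/\sqrt\ell$ and replace the $g_j$ by the $Y_j$ one at a time. At each step, $\xi_0$ is the contribution of the other summands, and $\mathbf E|\xi_0|^2\le np$. Adding the $\ell$ errors proves Theorem 2.7. ∎

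## 6. Proof of Theorem 2.6

Let $y'(u)$ be the stationary solution of the equation in (2.5.1), driven by the same Brownian motion. The difference $\Delta=y-y'$ is differentiable in $u$. By convexity, $|\Delta(u)|\le e^{-su}|y'(0)|$.

If $s\ge1$, then $\pi_s$ has fourth moment $N^{O(1)}$, because $U$ is $mK$-Lipschitz. So any $T\ge k$ works, and this settles the Gaussian case.

It remains to consider the exponential case with $0\le s\le1$. Here there is no strong convexity. Instead, we show that the kinks of the functions $|x_j|$ supply curvature, and that every coordinate visits its kink often.

The measure $\pi_s$ is the law of $X/(1+st)+\sqrt{t/(1+st)}\,g$. Here $X$ is independent of $g$, and its density is the symmetric exponential density times an even log-concave function. Barthe and Klartag [BK19] proved that every such density has Poincaré constant at most $C\ln^2(2n)$. Hence $\pi_s$ satisfies the Poincaré inequality with a constant $1\le\sigma\le C\ln^2(2n)$. As $\pi_s$ is even, its fourth moment is $n^{O(1)}$.

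Let $a=\sqrt t/20$.

**(6.1) Lemma.** *For all $x,v\in\mathbb R^n$, we have $\langle\nabla^2\Gamma(x)v,v\rangle\ge c\sum_{j:\,|x_j|\le a}v_j^2$.*

*Proof.* We first mollify all the functions. Then $|x_j|$ becomes $\omega(x_j)$, where $\omega$ is convex and $|\omega'|\le1$. Let $x=x(y)$, and let $X$ have the law $\nu_y$, with density $e^{-\Phi}$. The Helffer–Sjöstrand formula [HS94], in variational form, states that
$$\operatorname{Var}\langle\theta,X\rangle=\sup_\tau\ \mathbf E\Bigl[2\langle\theta,\tau\rangle-\sum_j|\nabla\tau_j|^2-\langle\nabla^2\Phi\,\tau,\tau\rangle\Bigr], \tag{6.1.1}$$
where $\tau$ ranges over smooth compactly supported vector fields. We have $\nabla^2\Phi\succeq I/t+\operatorname{diag}(\omega''(X_j))$.

Let $f=\tau_j-\mathbf E\tau_j$ and $\mu_j=\mathbf E\,\omega''(X_j)$. By (2.2.1), $\mathbf E(\partial_j\Phi)^2\le2/t$. Integrating by parts and using the Poincaré inequality, we get
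$$|\mathbf E\,\omega''f|=|\mathbf E\,\omega'(\partial_jf-f\,\partial_j\Phi)|\le3\|\nabla\tau_j\|_2 .$$
Hence $\mu_j|\mathbf E\tau_j|\le(\mu_j\,\mathbf E\,\omega''\tau_j^2)^{1/2}+3\|\nabla\tau_j\|_2$, and therefore
$$\mathbf E\bigl[|\nabla\tau_j|^2+\omega''\tau_j^2\bigr]\ge c_j(\mathbf E\tau_j)^2,\qquad c_j=\frac{\mu_j^2}{\mu_j+9}.$$
Now (6.1.1) gives $\operatorname{Var}\langle\theta,X\rangle\le\sum_j\theta_j^2/(1/t+c_j)$. By (2.1.2), $\nabla^2\Gamma(x)\succeq\operatorname{diag}(c_j)$.

As the mollification is removed, $\mu_j$ tends to twice the density of $X_j$ at 0. This density is log-concave with mean $x_j$, and its variance lies in $[t/2,t]$ by (2.1.2) and (2.4.1). A log-concave density on $\mathbb R$ with variance 1 is at least an absolute constant within distance $1/9$ of its mean, see Section 5 of [LV07]. So $c_j\ge c$ whenever $|x_j|\le a$. ∎

**(6.2) Visits to the kinks.** Let $x=x(y(u))$ and $x'=x(y'(u))$. Let $\chi$ be the indicator of the set $\{y:|x_j(y)|\le a/2\}$, and let $\delta$ be the $\pi_s$-measure of this set. The function $x_j(y)$ is odd and 1-Lipschitz. The Poincaré inequality, applied to $2x_j/a$ truncated to $[-1,1]$, gives $1-\delta\le4\sigma\delta/a^2$. So $\delta\ge a^2/5\sigma$.

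For every $f$ we have $\delta(\mathbf Ef)^2\le2\,\mathbf E\chi f^2+2\operatorname{Var}f$ with respect to $\pi_s$. Hence
$$\mathbf E\bigl[|\nabla f|^2+\chi f^2\bigr]\ge(\delta/3\sigma)\,\mathbf Ef^2 .$$
By the Feynman–Kac formula,
$$\mathbf E\exp\Bigl\{-\int_0^{T_0}\chi(y'(u))\,du\Bigr\}\le e^{-T_0\delta/3\sigma}.$$
Take $T_0=Ck\sigma^2/a^2$. In a given time interval of length $T_0$, we then have $|x_j'|\le a/2$ for a total time of at least 2, except with probability $2^{-k}$.

For $u\le T$, the coordinate $x_j$ is an odd function of the Brownian path, and it is $\sqrt{2T}$-Lipschitz in the Cameron–Martin norm. Hence $\mathbf P(|x_j|>A)\le2e^{-k}$ for $A=2\sqrt{kT}$. Let $\chi_j(u)$ be the indicator of the event that $|x'_j|\le a/2$ and $|x_j|\le A$. We take $T$ to be a multiple of $T_0$ and split $[0,T]$ into windows of length $T_0$. By Markov's inequality and the union bound, outside an event of probability $CnT2^{-k}$,
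$$\int\chi_j(u)\,du\ge1\quad\text{over every window, for every } j. \tag{6.2.1}$$

**(6.3) Contraction.** Let $w=\nabla\Gamma(x)-\nabla\Gamma(x')$. By (2.1.2), we have $\Delta=x-x'+tw$ and $\dot\Delta=-s\Delta-w$. Hence
$$\mathcal D:=-\frac12\frac d{du}|\Delta|^2=s|\Delta|^2+\langle x-x',w\rangle+t|w|^2 .$$
In particular, $|\dot\Delta|^2\le2\mathcal D/t$.

If $\chi_j=1$, then on at least an $a/4A$ fraction of the segment $[x',x]$ the $j$-th coordinate is at most $a$ in absolute value. We integrate Lemma 6.1 along this segment and use $\Delta_j^2\le2(x_j-x'_j)^2+2t^2w_j^2$. This gives
$$\sum_j\chi_j\Delta_j^2\le C(A/a)\,\mathcal D .$$

Consider a window starting at $u_0$, and let $\mathcal D_0$ be the integral of $\mathcal D$ over it. Throughout the window, $|\Delta(u)-\Delta(u_0)|^2\le2T_0\mathcal D_0/t$. If (6.2.1) holds, then
$$|\Delta(u_0)|^2\le\int\sum_j\chi_j(u)\,\Delta_j(u_0)^2\,du\le C\Bigl(\frac Aa+\frac{T_0^2}t\Bigr)\mathcal D_0 .$$
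So each window multiplies $|\Delta|^2$ by at most $1-c\,(A/a+T_0^2/t)^{-1}$.

Since $A=2\sqrt{kT}$, there is $T=(kK)^{O(1)}$ with $T/T_0\ge Ck(A/a+T_0^2/t)$. For this $T$ we have $|\Delta(T)|^2\le2^{-k}|y'(0)|^2$ whenever (6.2.1) holds, and $|\Delta(T)|\le|y'(0)|$ always. The Cauchy–Schwarz inequality now gives $\mathbf E|\Delta(T)|^2\le(kN)^{O(1)}2^{-k/2}$. As $\mathbf E|y'(T)|^2=\mu(s)$, the theorem follows. ∎

## References

[Ba26] A. Barvinok, *Computing Gaussian and exponential integrals in $\mathbb R^n$*, arXiv:2606.23556.

[BD98] M. Boué and P. Dupuis, *A variational representation for certain functionals of Brownian motion*, Ann. Probab. 26 (1998).

[BF87] I. Bárány and Z. Füredi, *Computing the volume is difficult*, Discrete Comput. Geom. 2 (1987).

[BK19] F. Barthe and B. Klartag, *Spectral gaps, symmetries and log-concave perturbations*, arXiv:1907.01823.

[BR21] A. Barvinok and M. Rudelson, *A quick estimate for the volume of a polyhedron*, preprint (2021).

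[BR24] F. Bencs and G. Regts, *Approximating the volume of a truncated relaxation of the independence polytope*, preprint (2024).

[DFK91] M. Dyer, A. Frieze and R. Kannan, *A random polynomial-time algorithm for approximating the volume of convex bodies*, J. ACM 38 (1991).

[Dy93] E. Dyn'kin, *The pseudoanalytic extension*, J. Anal. Math. 60 (1993).

[GN25] H. Guo and Vishvajeet N, *Deterministic approximation for the volume of the truncated fractional matching polytope*, ITCS 2025.

[Gu26] K. Gunluk, *Deterministic volume estimation of truncated hypercubes*, arXiv:2605.19809.

[HS94] B. Helffer and J. Sjöstrand, *On the correlation for Kac-like models in the convex case*, J. Stat. Phys. 74 (1994).

[HW21] Y. Hariya and S. Watanabe, *The Boué–Dupuis formula and the exponential hypercontractivity in the Gaussian space*, arXiv:2110.14852.

[Ka11] D. Kane, *A small PRG for polynomial threshold functions of Gaussians*, arXiv:1104.1209.

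[KM22] Z. Kelley and R. Meka, *Random restrictions and PRGs for PTFs in Gaussian space*, arXiv:2103.14134.

[Le01] M. Ledoux, *The Concentration of Measure Phenomenon*, AMS, 2001.

[LV07] L. Lovász and S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).

[MR26] A. Montanari and M. Ren, *Free energy of Ising models under a spectral condition*, arXiv:2608.06500.

[Pl82] T. Plefka, *Convergence condition of the TAP equation for the infinite-ranged Ising spin glass model*, J. Phys. A 15 (1982).

[Ta26] K. Tandon, *Deterministic volume bounds for explicit polytopes by Gaussian least squares*, arXiv:2612.17619.
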